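\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\NE}{\overline{\rm NE}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{Flips for rank one foliations via invariant ideals}
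\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 37F75}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cascini and Spicer that flips and
minimal models exist for log canonical foliated pairs of rank one on
$\Q$-factorial klt projective threefolds. The argument applies in any dimension
to extremal rays whose locus is a curve or a divisor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A foliation with mild singularities and pseudo-effective canonical divisor
should become minimal after finitely many divisorial contractions and flips,
just as a variety should. On surfaces, this was established by Brunella,
McQuillan and Mendes \cite{Bru00,McQ08,Men00}. In higher dimension, McQuillan
\cite{McQ05} treated log canonical foliations of rank one on varieties with
quotient singularities. Cascini and Spicer \cite{CS25b} then allowed klt
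singularities and a boundary divisor in dimension three; see also their survey
\cite[\S 6]{CS26}.

\medskip

The purpose of this paper is to prove the theorem of Cascini and Spicer by a
direct argument on the given variety, without resolving the singularities of the
foliation or putting them in normal form.

\subsection{Statement of main results}

The following two statements are \cite[Theorems 1.1 and 1.2]{CS25b}.

\begin{theorem}[cf. Theorem \ref{t_step}]\label{t_main}
Let $(\F,\Delta)$ be a log canonical foliated pair of rank one on a projective
$\Q$-factorial klt threefold $X$. Let $R$ be a $(K_\F+\Delta)$-negative extremal
ray whose locus is one-dimensional.

Then $R$ is contracted by a small morphism $\phi\colon X\to Z$ to a projective
variety, and $\phi$ has a $(K_\F+\Delta)$-flip.
\end{theorem}

\begin{theorem}[= Theorem \ref{t_mmp}]\label{t_main2}
Let $X$ and $(\F,\Delta)$ be as in Theorem \ref{t_main}, with $K_\F+\Delta$
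pseudo-effective.

Then the $(K_\F+\Delta)$-MMP can be run, and it ends with a minimal model of
$(\F,\Delta)$.
\end{theorem}

We deduce both from the fact that the rays in question are negative for a
classical klt pair on $X$ itself:

\begin{theorem}[= Theorem \ref{t_boundary}]\label{t_main3}
Let $(\F,\Delta)$ be a log canonical foliated pair of rank one on a projective
$\Q$-factorial klt variety $X$ of dimension $n\ge 3$. Let $R$ be a
$(K_\F+\Delta)$-negative extremal ray whose locus has dimension $1$ or $n-1$.

Then there is a $\Q$-divisor $B\ge 0$ such that $(X,B)$ is klt and
$(K_X+B)\cdot R<0$.
\end{theorem}

In particular, \cite[Question 6.5]{CS26}, which asks whether foliated flips are
sequences of classical log flips, has a positive answer for these rays.

\subsection{Sketch of the proof}

Suppose that the locus of $R$ is a single curve $C$. This curve is invariant and
$K_\F\cdot C<0$. Put $M\coloneqq K_X-K_\F$. If $M\cdot C\le 0$ we take $B=0$, so
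assume that $M\cdot C>0$. We look for a klt boundary whose degree on $C$ is
close to $-M\cdot C$.

The Lie derivative gives $M$ a connection along the foliation. Computing its
residue on $C$, we find that $C$ contains exactly one singular point $P$ of
$\F$, and that near $P$ the foliation has a generator $\partial$ whose
divergence at $P$ is $1$. If $\cQ$ is any line bundle with a connection on the
normalisation of $C$, then $\partial$ acts on its fibre over $P$ as
multiplication by $\deg\cQ/(M\cdot C)$. The proof now has two steps.

The first is an estimate (Proposition \ref{p_lct}). Let $\fa$ be an invariant
ideal with zero set $C$, and suppose that the eigenvalues of $\partial$ on
$\fa/\fm_P\fa$ have real part at most $w$. In time $t$, the flow of $\partial$
multiplies the generators of $\fa$ by roughly $e^{wt}$ at most, and it
multiplies volumes by roughly $e^{2t}$. Since $X$ is klt, it has finite volume.
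So the set where the generators are small has small volume, and the log
canonical threshold of $\fa$ is at least $1/w$.

The second is a construction (Proposition \ref{p_ideal}). Take a Cartier divisor
$L$ with base locus $C$ and with $L\cdot C=-\tau M\cdot C$, where $\tau\gg0$.
Consider the invariant ideals $\fa$ which contain the base ideal of $L$ and such
that all the eigenvalues of $\partial$ on $\OO/\fa$ are less than $\tau$. Choose
one of maximal colength along $C$. Maximality forces $\fa\otimes L$ to be nef,
while the first step applies with $w=\tau+O(1)$. After adding a fixed ample
divisor to $L$, Bertini's theorem produces $B$.

\medskip

The idea of turning the foliated flip into a classical one is that of
\cite{CS25b}. There, for foliations with simple singularities, one contracts $C$
to an algebraic space, constructs a foliated complement and a meromorphic first
integral, and obtains an invariant analytic divisor. One then needs a bound on
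its singularities, which rests on the classification of foliated surfaces with
numerically trivial canonical class, as well as subadjunction, Reeb stability
and Artin approximation. The general case is reached through the resolution
theorem of \cite{MP13} and several auxiliary MMPs. None of these steps occurs
here. In particular, we neither use nor reprove the bound on isolated
singularities in \cite[Theorem 1.3]{CS25b}.

Like \cite{CS25b}, we rely on the foliated cone theorem, bend and break,
Nakamaye's theorem, the non-nilpotence of log canonical vector fields, and
classical contractions and flips. We also use the splitting of vector bundles on
an orbifold line and, for Theorem \ref{t_main2} only, termination of klt
threefold flips.

Several other ideas are borrowed. The use of the index one covering stack, and
the comparison between degrees on a negative leaf and eigenvalues at its
singular point, come from \cite{BM16,McQ05}; the latter is a form of the
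Camacho--Sad formula. Lemma \ref{l_lc} is known, and Section \ref{s_mmp} follows
\cite[\S 7]{CS25b}. Our contribution lies in Propositions \ref{p_lct} and
\ref{p_ideal}. The first was suggested by the behaviour of log discrepancies
when a valuation is twisted by a torus action, as in \cite{Li22}. The second
uses elementary modifications in the manner of Langton \cite{Lan75}.

\section{Preliminary results}

\subsection{Notations}

The ground field is $\mathbb C$, and we follow \cite{KM98} for the terminology
of the MMP. Throughout, $X$ is a normal projective $\Q$-factorial variety of
dimension $n\ge3$. The {\bf locus} $\loc R$ of a ray $R\subset\NE(X)$ is the
union of the curves with class in $R$.

A {\bf foliation of rank one} $\F$ is given by a saturated rank one subsheaf
$T_\F\simeq\OO_X(-K_\F)$ of $T_X$. A {\bf foliated pair} $(\F,\Delta)$ consists
of $\F$ and a $\Q$-divisor $\Delta\ge0$. For a birational morphism
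$\pi\colon Y\to X$, with induced foliation $\F_Y$, the discrepancies are defined
by
\[
K_{\F_Y}=\pi^*(K_\F+\Delta)+\sum a(E,\F,\Delta)E .
\]
Put $\epsilon(E)=0$ if $E$ is $\F_Y$-invariant and $\epsilon(E)=1$ otherwise.
The pair is {\bf log canonical} if $a(E,\F,\Delta)\ge-\epsilon(E)$ for all
exceptional divisors $E$ over $X$.

If $\sigma$ is a finite surjective morphism of normal varieties, with
ramification indices $e_D$, then $\epsilon(D)=\epsilon(\sigma(D))$ and we have
the Riemann--Hurwitz formula (see \cite[Lemma 3.4]{Dru21})
\begin{equation}\label{e_RH}
K_{\sigma^{-1}\F}=\sigma^*K_\F+\sum\epsilon(D)(e_D-1)D .
\end{equation}

\subsection{Charts, invariant subvarieties and connections}\label{s_charts}

Every point $x\in X$ has a neighbourhood of the form $U/\mu_q$, where $U$ is the
index one cover of $K_\F$ and $q$ is the Cartier index of $K_\F$ at $x$. The
cover is \'etale in codimension one and has a single point over $x$. On $U$ the
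foliation is generated by a vector field $\partial$, on which $\mu_q$ acts by a
faithful character. We call $U$ a {\bf chart}.

The quotients $[U/\mu_q]$ glue to a normal Deligne--Mumford stack $\cX$ with
coarse space $X$, which agrees with $X$ wherever $K_\F$ is Cartier. A sheaf on
$\cX$ is a compatible collection of equivariant sheaves on the charts. On $\cX$,
the divisor $K_\F$ is a line bundle and the foliation is a derivation
$\OO_\cX\to K_\F$.

A {\bf connection} on a coherent sheaf $G$ on $\cX$ will always mean a
connection along the foliation, that is, a $\mathbb C$-linear map
$\nabla\colon G\to G\otimes K_\F$ which satisfies the Leibniz rule for this
derivation. On a chart it amounts to an action of $\partial$ on $G$. A section
killed by $\nabla$ is {\bf horizontal}.

An ideal $\fa\subset\OO_\cX$ is {\bf invariant} if $\partial\fa\subset\fa$ on
every chart. A closed subset of $X$ is invariant if the ideal of its reduced
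preimage is invariant or, equivalently, if its preimages in the charts are
preserved by the local flows of $\partial$. Its irreducible components are then
invariant too. We write $S$ for the closed set of invariant points, over which
$\partial$ vanishes. This is the {\bf singular locus} of $\F$ in the sense of
McQuillan.

Let $V$ be an invariant subvariety which is not contained in $S$. An element of
$\mu_q$ that fixes a component of the preimage of $V$ pointwise also fixes the
non-zero restriction of $\partial$ to that component, so it is the identity.
Thus $\cX\to X$ is an isomorphism at the generic point of $V$. Vector fields
lift to normalisations \cite{Sei66}, so our derivation lifts to the
normalisation of the preimage of $V$ in $\cX$. By \eqref{e_RH}, the induced
foliation $\mathcal G$ on the normalisation $V^\nu$ satisfies
\begin{equation}\label{e_adj}
K_\F|_{V^\nu}\sim_\Q K_{\mathcal G}+\Theta\qquad\text{with }\Theta\ge0
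\end{equation}
(see also \cite[Proposition-Definition 3.12]{CS25a}).

\subsection{Log canonical singularities}

\begin{lemma}\label{l_lc}
Let $(\F,\Delta)$ be a log canonical foliated pair of rank one on $X$.

Then:
\begin{enumerate}
\item at a point of a chart lying over $S$, the action of $\partial$ on
$\fm/\fm^2$ is not nilpotent;
\item $K_\F\cdot C\ge0$ for every curve $C\subset S$; and
\item an invariant subvariety $V$ of codimension at least two is the centre of a
divisor $E$ with $a(E,\F,\Delta)=-\epsilon(E)$, and $V\not\subset\Supp\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X$ is $\Q$-factorial, $(\F,0)$ is log canonical. By \eqref{e_RH}, passing
from a divisor over $X$ to a corresponding divisor over a chart multiplies
$a(E,\F,0)+\epsilon(E)$ by the ramification index. So the foliation is log
canonical on the charts, and (1) is \cite[Fact I.ii.4]{MP13}.

For (2), let $\Gamma\to\cX$ be a smooth projective curve mapping onto $C$. As
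$\partial$ vanishes along $\Gamma$, the rule $df\mapsto d(\partial f)$ defines
an $\OO_\Gamma$-linear map
$\Omega^1_\cX|_\Gamma\to\Omega^1_\cX|_\Gamma\otimes K_\F$. Consider the induced
map modulo torsion. By (1), some non-leading coefficient of its characteristic
polynomial is non-zero. This coefficient is a section of $jK_\F|_\Gamma$ with
$j>0$.

For (3), work on a chart. The field $\partial$ lifts to the normalised blow up
of the preimage of $V$, and it preserves the exceptional divisor. Take a
component of this divisor which dominates $V$. Either the lift vanishes along
it, and its discrepancy is at most $-1$, or it is invariant with discrepancy
$0$. So the corresponding divisor $E$ over $X$ has $a(E,\F,0)\le-\epsilon(E)$.
Both assertions follow, since
$-\epsilon(E)\le a(E,\F,\Delta)=a(E,\F,0)-\ord_E\Delta$.
\end{proof}

\subsection{Weights}

Let $(\OO,\fm)$ be the local ring of a chart at a point where $\partial$
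vanishes. Let $G$ be a finitely generated $\OO$-module with a connection. The
{\bf weights} of $G$ are the eigenvalues of $\partial$ on the finite-dimensional
spaces $G/\fm^kG$, for $k\ge1$.

\begin{lemma}\label{l_weights}
With this notation:
\begin{enumerate}
\item if $G'\subset G$ is a submodule preserved by $\partial$, then the set of
weights of $G$ is the union of those of $G'$ and $G/G'$; and
\item if $\fa\subset\fm$ is an invariant ideal, then each eigenvalue of
$\partial$ on $\fa/\fm\fa$ is the sum of an eigenvalue on $\fm/\fm^2$ and a
weight of $\OO/\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Artin--Rees lemma, the filtrations $\fm^kG'$ and $G'\cap\fm^kG$ are
cofinal. This gives (1). Next, $\fa/\fm\fa$ is a submodule of $\fm/\fm\fa$. The
$k$-th graded piece of the $\fm$-adic filtration of $\fm/\fm\fa$ is a quotient
of
$\fm/\fm^2\otimes_{\mathbb C}(\fm^k+\fa)/(\fm^{k+1}+\fa)$.
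So (2) follows from (1) and the Leibniz rule.
\end{proof}

\subsection{Results from Mori theory}

The following cone theorem is \cite[Theorem 1.2]{CS25a}, which extends results
of \cite{BM16,McQ05}.

\begin{theorem}\label{t_cone}
Let $(\F,\Delta)$ be a log canonical foliated pair of rank one on $X$.

Then $\NE(X)=\NE(X)_{K_\F+\Delta\ge0}+\sum\mathbb R_+[C_i]$, where the $C_i$ are
invariant rational curves with $0<-(K_\F+\Delta)\cdot C_i\le2n$.
\end{theorem}

As usual, the bound on the degrees makes the negative extremal rays locally
discrete. So each of them has a {\bf supporting divisor}: a nef Cartier divisor
whose zero set in $\NE(X)$ is exactly that ray.

For a nef divisor $H$, let $\Null H$ be the union of the subvarieties $V$ of
positive dimension with $H^{\dim V}\cdot V=0$. We use Nakamaye's theorem in the
form \cite[Theorem 1.4]{Bir17}, and Miyaoka's bend and break in the form
\cite[Corollary 2.28]{Spi20}.

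\begin{theorem}\label{t_nakamaye}
Let $H$ be a nef divisor and let $A$ be an ample divisor on $X$.

Then $\Null H$ is the stable base locus of $H-\varepsilon A$, for all small
rational $\varepsilon>0$.
\end{theorem}

\begin{theorem}\label{t_bb}
Let $\mathcal G$ be a foliation on a normal projective variety $V$ of dimension
$d$, and let $\Theta\ge0$. Let $D_1,\dots,D_d$ be nef divisors with
$D_1\cdots D_d=0$ and $(K_{\mathcal G}+\Theta)\cdot D_2\cdots D_d<0$.

Then a general point of $V$ lies on a rational curve which is tangent to
$\mathcal G$, is $D_1$-trivial, and has degree bounded independently of the
point.
\end{theorem}

Finally, we recall the classical statements that we need. See
\cite[Theorem 3.7 and \S 3.7]{KM98} for contractions, \cite{Sho92} and
\cite[Corollary 1.4.1]{BCHM10} for flips, and \cite{Kaw92} for termination.

\begin{theorem}\label{t_classical}
Let $(X,B)$ be klt and let $R$ be a $(K_X+B)$-negative extremal ray.

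Then $R$ is contracted by a morphism $\phi\colon X\to Z$ to a projective variety
with $\rho(X/Z)=1$, and every $\Q$-divisor which is trivial on $R$ is
$\Q$-linearly equivalent to a pull-back from $Z$. If $\phi$ is small, then its
flip exists. The result of a flip or of a divisorial contraction is projective,
$\Q$-factorial and klt. Moreover, if $n=3$ then there is no infinite sequence of
$K_X$-flips.
\end{theorem}

\section{The locus of an extremal ray}\label{s_locus}

We fix the following set up until the end of Section \ref{s_flips}. The variety
$X$ is klt, $(\F,\Delta)$ is a log canonical foliated pair of rank one, and $R$
is a $(K_\F+\Delta)$-negative extremal ray. We choose a supporting divisor $H$
of $R$ and an ample Cartier divisor $A$, and we put $W\coloneqq\Null H$. By
Theorem \ref{t_nakamaye}, there is a Cartier divisor $L_0$, a positive multiple
of some $H-\varepsilon A$, whose base locus is $W$. Note that $L_0\cdot R<0$.

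An {\bf $R$-leaf} is an irreducible invariant curve with class in $R$. One
exists by Theorem \ref{t_cone}, and by Lemma \ref{l_lc}(3) it is not contained
in $\Supp\Delta$. Hence
\[
K_\F\cdot R<0 .
\]
By Lemma \ref{l_lc}(2), no $R$-leaf is contained in $S$.

\begin{proposition}\label{p_locus}
In this set up:
\begin{enumerate}
\item every point of $W$ lies on an $R$-leaf, and $W=\loc R$;
\item if $\dim W=n-1$, then $W$ contains an invariant prime divisor $D$ with
$D\cdot R<0$; and
\item if $K_\F+\Delta$ is pseudo-effective, then $W\ne X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ be an irreducible component of $W$ and let $d=\dim V>0$. Then
$H^d\cdot V=0$, since otherwise Kodaira's lemma would confine the subvarieties
of $V$ on which $H$ is not big to a proper closed subset. Let $b<d$ be the
largest integer with $H^b\cdot A^{d-b}\cdot V>0$, and put
\[
\gamma\coloneqq H^b\cdot A^{d-b-1}\cdot V\in\NE(X).
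\]
Since $A\cdot\gamma>0$ and $H\cdot\gamma=0$, the class $\gamma$ spans $R$. It is
a limit of effective one-cycles on $V$, so $V\not\subset S$ by Lemma
\ref{l_lc}(2). It has non-negative degree on every $\Q$-divisor whose
restriction to $V$ is pseudo-effective. This proves (3).

We claim that $W$ is invariant. Let $f$ be the function which represents a
section of $L_0$ on a chart. Suppose that some $\partial^jf$ does not vanish on
the preimage of $V$, and take $j$ minimal. Replacing $f$ by $uf$ and $\partial$
by $v\partial$ multiplies $\partial^jf$ by $uv^j$, modulo lower derivatives. So
the functions $\partial^jf$ define a non-zero section of $L_0+jK_\F$ on the
reduced preimage of $V$ in $\cX$, and a power of this section descends to $V$.
This contradicts $(L_0+jK_\F)\cdot\gamma<0$. Hence every section of $L_0$
vanishes on the local orbits of $\partial$ through the points of $V$, and the
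claim follows. In particular, $V$ is invariant.

Suppose that $d=n-1$. A member of $|L_0|$ is negative on $\gamma$, whereas every
prime divisor other than $V$ is non-negative on $\gamma$. So $V\cdot R<0$, which
proves (2).

We now prove (1). Clearly $\loc R\subset W$. If $d=1$, then $V$ is an $R$-leaf.
Otherwise we apply Theorem \ref{t_bb} to \eqref{e_adj}, taking the first $b+1$
divisors to be $H$ and the others to be $A$. We obtain $R$-leaves of bounded
degree through the general points of $V$. Given $x\in V$, choose such curves
through a sequence of points converging to $x$. A subsequence converges in the
Chow variety to a cycle through $x$. The support of this cycle is preserved by
the local flows, and its components are $H$-trivial. So they are $R$-leaves.
\end{proof}

\section{Connections along a negative leaf}\label{s_leaf}

Put $M\coloneqq K_X-K_\F$, and fix $r>0$ such that $rK_X$ and $rK_\F$ are
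Cartier. If $\eta$ is a local generator of $\OO(rK_X)$ on a chart, the
{\bf divergence} of $\partial$ is defined through the Lie derivative by
\[
\mathcal L_\partial\eta=r\,(\dv\partial)\,\eta .
\]
It is a regular function, by normality. Its value at a point over $S$ does not
depend on $\eta$, and $\dv(f\partial)=f\dv\partial+\partial f$. On
$\OO(rK_X)\otimes T_\F^{\otimes r}$ we have
$\mathcal L_{f\partial}=f\mathcal L_\partial$, as the terms in $\partial f$
coming from the two factors cancel. Thus the Lie derivative is a connection on
$\OO_\cX(rM)$, the Bott connection, and
\begin{equation}\label{e_bott}
\nabla_\partial(\eta\otimes\partial^{\otimes r})
=r\,(\dv\partial)\,\eta\otimes\partial^{\otimes r}.
\end{equation}

Let $C$ be an $R$-leaf and let $\nu\colon\cC\to\cX$ be the normalisation of its
preimage. By \S\ref{s_charts}, $\cC$ is a smooth orbifold curve with a non-zero
derivation $\OO_\cC\to\nu^*K_\F$, and we define connections on $\cC$ with
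respect to it. Connections are inherited under $\nu^*$, under $\nu_*$ and by the
quotient by torsion.

\begin{proposition}\label{p_leaf}
Let $C$ be an $R$-leaf, and assume that $M\cdot C\ne0$.

Then:
\begin{enumerate}
\item $C$ meets $S$ in a single point $P$, and there is a single point
$p\in\cC$ over $P$;
\item every vector bundle on $\cC$ is a direct sum of line bundles, and any
connection on it preserves the kernel of the projection to a summand of minimal
degree;
\item if $\cQ$ is a line bundle with a connection on $\cC$, then a positive
power of $\cQ$ has a horizontal rational section with no zeros or poles away
from $p$;
\item $K_\F$ is Cartier at $P$ and $\dv\partial(P)\ne0$; and
\item if $\partial$ is scaled so that $\dv\partial(P)=1$ and $\cQ$ is as in (3),
then $\partial$ acts on the fibre $\cQ|_p$ by $\deg\cQ/(M\cdot C)$, and the
weights of $\nu_*\cQ$ at $P$ are
\[
\frac{\deg\cQ-j}{M\cdot C},\qquad j=0,1,2,\dots
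\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in\cC$, let $q_x$ be the order of the stabiliser, and let $z_x$ be the
order of vanishing of $\partial$ in an orbifold coordinate $t$ at $x$. We have
$z_x>0$ if and only if $x$ lies over $S$. Indeed, if the maximal ideal at
$\nu(x)$ is invariant then so is its pull-back $(t^k)$, which forces
$\partial t\in(t)$; the converse is clear. Now
\[
0>K_\F\cdot C=2g(C^\nu)-2+\sum_x\frac{q_x-1+z_x}{q_x}.
\]
If all the $z_x$ were zero, then $\nu^*K_\F=\Omega^1_\cC$, and $\nu^*\OO(rM)$
would have an ordinary holomorphic connection, contrary to $M\cdot C\ne0$. A
zero of $\partial$ contributes at least $1$ to the sum, and any other orbifold
point contributes at least $1/2$. So $C^\nu\simeq\mathbb P^1$, there is exactly
one zero $p$, and there is at most one orbifold point besides $p$. This proves
(1).

On an orbifold line with at most two orbifold points, every vector bundle is a
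sum of line bundles \cite[Theorem 2.4]{MT16}. Write $\cV=\cV'\oplus\cQ$, where
$\cQ$ is a summand of minimal degree. A connection on $\cV$ induces an
$\OO_\cC$-linear map $\cV'\to\cQ\otimes\nu^*K_\F$. This map vanishes because
$K_\F\cdot C<0$, and (2) follows.

For (3), choose $k>0$ such that $\cQ^k$ is pulled back from $\mathbb P^1$. It
has a rational section $\sigma$ with no zeros or poles away from $p$. Let $e$ be
a generator of $\cQ$ at $p$ and let $t$ be an orbifold coordinate at $p$. Up to
a unit, $\sigma=t^{kq_p\deg\cQ}e^k$. Since $\partial t/t$ is regular,
$\nabla\sigma/\sigma$ is a regular section of $\nu^*K_\F$ on the whole of $\cC$.
It is therefore zero, which proves (3). Put
$\lambda\coloneqq(\partial t/t)(p)$. Evaluating $\nabla\sigma/\sigma$ at $p$, we
find that
\begin{equation}\label{e_residue}
\partial\text{ acts on }t^j\cQ/t^{j+1}\cQ\text{ as multiplication by }
(j-q_p\deg\cQ)\lambda .
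\end{equation}

We show that $\lambda\ne0$, that is, the zero at $p$ is simple. Suppose
otherwise, and let $(\OO,\fm)$ be the local ring of a chart at a point over $P$.
By (2), \eqref{e_residue} and Lemma \ref{l_weights}(1), all the weights of
$\nu_*\cV$ vanish, for every vector bundle $\cV$ with a connection. Let
$I\subset\OO_\cX$ be the ideal of the reduced preimage of $C$. Its symbolic
powers $I^{(k)}$ are invariant, and $I^{(k)}/I^{(k+1)}$ embeds in $\nu_*\cV$ for
$\cV=\nu^*(I^{(k)}/I^{(k+1)})/\text{torsion}$. Hence all the weights of
$\OO/I^{(k)}$ vanish, for every $k$. The completion $\widehat\OO$ is a domain,
since the chart is normal. Krull's intersection theorem, applied at a minimal
prime over $I\widehat\OO$, gives $\bigcap_k I^{(k)}\widehat\OO=0$. By
Chevalley's lemma \cite[Chapter VIII, Theorem 13]{ZS60}, a decreasing sequence
of ideals of $\widehat\OO$ with zero intersection tends to zero $\fm$-adically.
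So $I^{(k)}\subset\fm^2$ for large $k$. But then $\partial$ is nilpotent on
$\fm/\fm^2$, contradicting Lemma \ref{l_lc}(1).

By \eqref{e_bott} and \eqref{e_residue},
\[
\dv\partial(P)=-q_p\lambda\,(M\cdot C)\ne0 .
\]
The stabiliser of $P$ preserves this number, and it rescales $\partial$ by a
faithful character. So it is trivial, which proves (4) and shows that $q_p=1$.
If $\dv\partial(P)=1$ then $\lambda=-1/(M\cdot C)$, and (5) follows from
\eqref{e_residue}.
\end{proof}

\section{Singularities of invariant ideals}\label{s_lct}

In this section we assume that $M\cdot R>0$. Put $\Sigma\coloneqq W\cap S$. By
Propositions \ref{p_locus}(1) and \ref{p_leaf}(4), we have $\cX=X$ near
$\Sigma$, and local generators of $\F$ have non-zero divergence there. After
dividing by the divergence, we may and will assume that
\[
\dv\partial=1\quad\text{along }\Sigma
\]
for every local generator $\partial$ that we use near $\Sigma$.

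For a non-zero ideal $\fa\subset\OO_\cX$ and $c>0$, we say that $(\cX,\fa^c)$ is
klt if $(U,\fa^c)$ is klt for every chart $U$. A smooth Hermitian metric on
$\OO(rK_X)$ defines a volume form $\vol$ on the smooth locus of $X$, given
locally by $|\eta\wedge\overline\eta|^{1/r}/\|\eta\|^{2/r}$. We recall two
facts, both of which are checked on a log resolution. First, $\vol(X)<\infty$,
because $X$ is klt. Second, at a point where $\cX=X$ and
$\fa=(g_1,\dots,g_k)$, the pair $(\cX,\fa^c)$ is klt if and only if
$(\sum|g_i|^2)^{-c}$ is locally integrable.

\begin{proposition}\label{p_lct}
Let $\fa\subset\OO_\cX$ be a non-zero invariant ideal whose zero set is
contained in $W$. Let $w>0$, and assume that for every $P\in\Sigma$ the
eigenvalues of $\partial$ on $\fa/\fm_P\fa$ have real part at most $w$.

Then $(\cX,\fa^c)$ is klt for $0<c<1/w$.
\end{proposition}

\begin{proof}
The locus where $(\cX,\fa^c)$ is not klt is a closed subset of $W$, preserved by
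the local flows. If it contains a point outside $\Sigma$, then it contains the
$R$-leaf through that point, and this curve meets $\Sigma$. So it is enough to
work near $\Sigma$. Fix $\varepsilon>0$ with $c(w+2\varepsilon)<1-\varepsilon$.

At $P\in\Sigma$, let $g$ be a column of minimal generators of $\fa$, and write
$\partial g=Tg$ for a matrix $T$ of holomorphic functions. The eigenvalues of
$T(P)$ are those of $\partial$ on $\fa/\fm_P\fa$. After a constant linear change
of $g$, the matrix $T(P)$ is as close to diagonal as we like. We may thus assume
that, near $P$,
\[
(\partial+\overline\partial)|g|^2=2\operatorname{Re}\langle Tg,g\rangle
\le2(w+\varepsilon)|g|^2 ,
\]
where $\overline\partial$ denotes the conjugate vector field. Cover the compact
set $\Sigma$ by finitely many such neighbourhoods, with data
$(\partial_\alpha,g_\alpha)$. Choose smooth functions $\chi_\alpha\ge0$,
compactly supported in them, whose sum is $1$ near $\Sigma$, and put
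\[
\xi\coloneqq\sum\chi_\alpha(\partial_\alpha+\overline\partial_\alpha),
\qquad u\coloneqq\sum\chi_\alpha|g_\alpha|^2 .
\]
(When $W$ is a curve, $\Sigma$ is finite and the neighbourhoods can be taken
disjoint.) Locally $\xi=h\partial+\overline h\,\overline\partial$, where $h$ is
smooth and equal to $1$ on $\Sigma$. So $\xi$ has a flow $\varphi_t$,
$t\in\mathbb R$, which moves points along the complex orbits of $\partial$. This
flow fixes $\Sigma$ pointwise, and it preserves the smooth locus of $X$ and
every $R$-leaf.

Fix a smooth metric on $\OO(rM)$. The derivative along $\partial$ or $\xi$ of a
smooth function is continuous and vanishes on $\Sigma$, and the functions
$|g_\alpha|^2$ are locally comparable to each other. Hence, on a small compact
neighbourhood $N$ of $\Sigma$:
\begin{enumerate}
\item[(a)] $\xi u\le2(w+2\varepsilon)u$;
\item[(b)] $\mathcal L_\xi\vol\ge2(1-\varepsilon)\vol$; and
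\item[(c)] $\xi\log\|\sigma\|\le-1/2$ whenever $\sigma$ is a non-zero horizontal
section of a positive power of $\OO(rM)$ along an orbit of $\partial$.
\end{enumerate}
Indeed, in (a) the terms $(\xi\chi_\alpha)|g_\alpha|^2$ and the terms involving
$h-1$ are $o(u)$ as we approach $\Sigma$. For (b), the function
\[
\mathcal L_\xi\vol/\vol
=2\operatorname{Re}(h\dv\partial+\partial h)-\tfrac2r\,\xi\log\|\eta\|
\]
is continuous and equals $2$ on $\Sigma$. For (c), if $\sigma$ is a section of
the $k$-th power, then \eqref{e_bott} gives
\[
\tfrac1k\,\xi\log\|\sigma\|
=-r\operatorname{Re}(h\dv\partial)+\xi\log\|\eta\otimes\partial^{\otimes r}\| ,
\]
and the right hand side is continuous and equals $-r$ on $\Sigma$.

\begin{claim}
There are $\delta>0$ and a neighbourhood $N'$ of $\Sigma$, contained in the
interior of $N$, with the following property. If the forward trajectory of a
point of $N'$ first reaches the boundary of $N$ at $y$, then $u(y)\ge\delta$.
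\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise there are segments of trajectories inside $N$, from $x_k$ to
$y_k=\varphi_{t_k}(x_k)$, such that $x_k$ converges to a point of $\Sigma$ and
$y_k$ converges to a boundary point $y$ of $N$ with $u(y)=0$. Since $\Sigma$
consists of fixed points, $t_k\to\infty$. Hence $\varphi_{-t}(y)\in N$ for all
$t\ge0$.

The point $y$ belongs to $W\setminus\Sigma$, so it lies on an $R$-leaf $C$. Let
$\sigma$ be the section given by Proposition \ref{p_leaf}(3) for
$\cQ=\nu^*\OO(rM)$. As $M\cdot C>0$, this section has no pole at $p$, so its
norm is bounded. It does not vanish over $y$, so by (c) its norm tends to
infinity along the backward trajectory of $y$. This is a contradiction.
\end{proof}

For $t\ge0$, let
$N_t\coloneqq\{x\in N'\mid u(x)<\delta e^{-2(w+2\varepsilon)t}\}$.
By (a) and the Claim, the trajectory of a point of $N_t$ stays in $N$ up to time
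$t$. So (b) gives
\[
e^{2(1-\varepsilon)t}\vol(N_t)\le\vol(\varphi_t(N_t))\le\vol(X)<\infty .
\]
In other words, $\vol(\{x\in N'\mid u(x)<s\})=O(s^\theta)$ as $s\to0$, where
$\theta=(1-\varepsilon)/(w+2\varepsilon)>c$. Thus $u^{-c}$ is integrable on
$N'$.
\end{proof}

\section{Contractions and flips}\label{s_flips}

\subsection{Producing an invariant ideal}\label{s_ideal}

In this subsection we assume that $M\cdot R>0$ and $\dim W=1$. Then $W$ is a
finite union of $R$-leaves, and $\Sigma$ is finite. Fix an integer $w_0\ge0$
which bounds from above the real parts of the eigenvalues of $\partial$ on
$\fm_P/\fm_P^2$, for all $P\in\Sigma$.

Let $L$ be a positive multiple of $L_0$. Let $\fb\subset\OO_\cX$ be the
pull-back of its base ideal, whose zero set is $W$. The positive rational number
\[
\tau\coloneqq-\frac{L\cdot C}{M\cdot C}
\]
is the same for all $R$-leaves $C$.

\begin{proposition}\label{p_ideal}
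There is an invariant ideal $\fa\supset\fb$ on $\cX$ such that
\begin{enumerate}
\item for every $R$-leaf $C$, the bundle $\nu^*\fa/\text{\rm torsion}$ is a sum
of line bundles of degree at least $-L\cdot C$; and
\item $(\cX,\fa^c)$ is klt for $0<c<1/(\tau+w_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the invariant ideals $\fa\supset\fb$ such that, at every point of
$\Sigma$, all the weights of $\OO_\cX/\fa$ are real and less than $\tau$. The
unit ideal is one of them. The sum of the lengths of $\OO_\cX/\fa$ at the
generic points of $W$ is bounded by the same sum for $\OO_\cX/\fb$. Choose $\fa$
for which this sum is maximal.

Suppose that (1) fails for $C$. By Proposition \ref{p_leaf}(2), there is a
surjection $\nu^*\fa\to\cQ$, compatible with connections, onto a line bundle
with
\[
\deg\cQ<-L\cdot C=\tau\,(M\cdot C).
\]
The kernel $\fa'$ of $\fa\to\nu_*\cQ$ is an invariant ideal. It contains $\fb$,
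because $\fb\otimes L$ is generated by global sections and $\cQ\otimes\nu^*L$
has negative degree. The sheaf $\fa/\fa'$ embeds in $\nu_*\cQ$, whose weights
are less than $\tau$ by Proposition \ref{p_leaf}(5). By Lemma
\ref{l_weights}(1), the weights of $\OO_\cX/\fa'$ are less than $\tau$ as well.
But $\fa'\ne\fa$ at the generic point of $C$, contrary to the choice of $\fa$.
This proves (1).

Let $P\in\Sigma$. The eigenvalues of $\partial$ on $\fa/\fm_P\fa$ have real part
at most $\tau+w_0$. This follows from Lemma \ref{l_weights}(2) if
$\fa\subset\fm_P$, and otherwise the only eigenvalue is $0$. Proposition
\ref{p_lct} now gives (2).
\end{proof}

\begin{lemma}\label{l_bertini}
Let $c$ be a rational number with $0<c<1/(\tau+w_0)$.

Then there is an effective $\Q$-divisor $D\sim_\Q L+A$ such that $(X,cD)$ is
klt.
\end{lemma}

\begin{proof}
Let $\mathcal Y\to\cX$ be the normalised blow up of the ideal $\fa$ of
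Proposition \ref{p_ideal}, and let $\pi\colon Y\to X$ be the induced morphism of
coarse spaces. Thus $Y$ is locally the quotient by $\mu_q$ of the normalised
blow up of a chart. The Cartier divisor on $\mathcal Y$ cut out by $\fa$ is the
pull-back of a $\Q$-Cartier $\Q$-divisor $E\ge0$ on $Y$, and $-E$ is
$\pi$-ample.

We check that $\pi^*L-E$ has non-negative degree on every curve
$\Gamma\subset Y$. This is clear if $\pi(\Gamma)$ is a point. If
$\pi(\Gamma)\not\subset W$, choose $D_0\in|L|$ not containing $\pi(\Gamma)$.
Since $\fb\subset\fa$, the divisor $\pi^*D_0-E$ is effective, and it does not
contain $\Gamma$. Finally, suppose that $\pi(\Gamma)$ is an $R$-leaf $C$. Take a
smooth projective curve $\Gamma'\to\mathcal Y$ mapping onto $\Gamma$. The map
$\Gamma'\to\cX$ factors through $\cC$, and the pull-back of $-E$ to $\Gamma'$ is
a line bundle quotient of the pull-back of $\nu^*\fa/\text{torsion}$. We
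conclude by Proposition \ref{p_ideal}(1).

So $\pi^*L-E$ is nef and $\pi$-ample, and therefore $\pi^*(L+A)-E$ is ample.
Write $K_Y+B_Y=\pi^*K_X+cE$. By Proposition \ref{p_ideal}(2) and
\cite[Proposition 5.20]{KM98}, the pair $(Y,B_Y)$ is sub klt. By Bertini's
theorem, there is an effective $G\sim_\Q\pi^*(L+A)-E$ such that $(Y,B_Y+cG)$ is
sub klt. Put $D\coloneqq\pi_*(G+E)$. Then $\pi^*D=G+E$, and so
$\pi^*(K_X+cD)=K_Y+B_Y+cG$.
\end{proof}

\subsection{Reduction to the classical MMP}

We return to the general set up of Section \ref{s_locus}.

\begin{theorem}\label{t_boundary}
Assume that $\loc R$ has dimension $1$ or $n-1$.

Then there is a $\Q$-divisor $B\ge0$ such that $(X,B)$ is klt and
$(K_X+B)\cdot R<0$.
\end{theorem}

\begin{proof}
Recall that $W=\loc R$, and let $C$ be an $R$-leaf. If $M\cdot C\le0$, then
$K_X\cdot C\le K_\F\cdot C<0$ and we take $B=0$. Assume that $M\cdot C>0$.

Suppose that $\dim W=1$. With the notation of \S\ref{s_ideal}, let
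$c=1/(\tau+w_0+1)$ and let $B=cD$, where $D$ is given by Lemma \ref{l_bertini}.
Then $(X,B)$ is klt and
\[
(K_X+B)\cdot C=K_\F\cdot C+\frac{(w_0+1)\,M\cdot C+A\cdot C}{\tau+w_0+1}.
\]
Neither $w_0$ nor $A$ depends on $L$. So this number is negative when $L$ is a
large multiple of $L_0$.

Suppose that $\dim W=n-1$. Let $D$ be a positive Cartier multiple of the divisor
in Proposition \ref{p_locus}(2). The ideal $\fa=\OO_\cX(-D)$ is invariant: if
$f$ is a local equation of $D$, then $\partial f/f$ is regular in codimension
one, hence regular. Every $P\in\Sigma$ lies on an $R$-leaf, so by Proposition
\ref{p_leaf}(5) the eigenvalue of $\partial$ on $\fa/\fm_P\fa$ is
$w\coloneqq-(D\cdot C)/(M\cdot C)>0$. By Proposition \ref{p_lct} and
\cite[Proposition 5.20]{KM98}, the pair $(X,cD)$ is klt for $0<c<1/w$. Finally,
\[
(K_X+cD)\cdot C=K_\F\cdot C+(1-cw)\,M\cdot C
\]
is negative for $c$ close to $1/w$.
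\end{proof}

\begin{theorem}\label{t_step}
Assume that $\loc R$ has dimension $1$ or $n-1$.

Then $R$ is contracted by a birational morphism $\phi\colon X\to Z$ to a
projective variety, with $\rho(X/Z)=1$. In the first case $\phi$ is small and
has a $(K_\F+\Delta)$-flip $X\dashrightarrow X^+$. In the second case $\phi$ is
divisorial, and we put $X^+=Z$. If $(\F^+,\Delta^+)$ is the induced pair on
$X^+$, then
\begin{enumerate}
\item $X^+$ is projective, $\Q$-factorial and klt;
\item $a(E,\F,\Delta)\le a(E,\F^+,\Delta^+)$ for every divisor $E$ over $X$,
with strict inequality if the centre of $E$ on $Z$ lies in $\phi(\loc R)$; and
\item $(\F^+,\Delta^+)$ is log canonical.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B$ be as in Theorem \ref{t_boundary}. Theorem \ref{t_classical} provides
the contraction $\phi$, whose exceptional locus is $\loc R$, and the
$(K_X+B)$-flip $X^+$ when $\phi$ is small. It also gives (1). Choose a rational
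number $\beta>0$ such that $K_\F+\Delta-\beta(K_X+B)$ is trivial on $R$. This
divisor is pulled back from $Z$, up to $\Q$-linear equivalence. So
$K_{\F^+}+\Delta^+$ is ample over $Z$, and the $(K_X+B)$-flip is the
$(K_\F+\Delta)$-flip. For the same reason,
\[
a(E,\F^+,\Delta^+)-a(E,\F,\Delta)=\beta\bigl(a(E,X^+,B^+)-a(E,X,B)\bigr),
\]
where $B^+$ is the strict transform of $B$. So (2) follows from
\cite[Lemma 3.38]{KM98}.

A divisor contracted by $\phi$ contains an $R$-leaf. By Lemma \ref{l_lc}(3) it
is not a component of $\Delta$, so its discrepancy for $(\F,\Delta)$ is $0$.
Hence (2) implies (3).
\end{proof}

Theorem \ref{t_main} is the case $n=3$ and $\dim\loc R=1$.

\begin{remark}
The proof of Proposition \ref{p_ideal} needs $\OO_\cX/\fb$ to have finite length
at the generic point of each $R$-leaf. For this reason we make no claim about
rays with $1<\dim\loc R<n-1$. There are no such rays on a threefold.
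\end{remark}

\section{Running the MMP}\label{s_mmp}

\subsection{Termination of flips}

\begin{proposition}\label{p_term}
Let $(\F,\Delta)$ be a log canonical foliated pair of rank one on a projective
$\Q$-factorial klt threefold $X$.

Then there is no infinite sequence of $(K_\F+\Delta)$-flips.
\end{proposition}

\begin{proof}
Consider the flip $X\dashrightarrow X^+$ of a ray $R$ with locus $W$, and let
$S^+$ be the singular locus of $\F^+$. By Lemma \ref{l_lc}(3), each point of
$S^+$ is the centre of a divisor $E$ with $a(E,\F^+,\Delta^+)=-\epsilon(E)$. If
this point were in the flipped locus, Theorem \ref{t_step}(2) would give
$a(E,\F,\Delta)<-\epsilon(E)$, which is impossible. Therefore
$S^+\simeq S\setminus W$. In particular $S\setminus W$ is projective, so
$S\cap W$ is a union of connected components of $S$.

Thus the number of connected components of the singular locus never increases,
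and it drops whenever the flipping locus meets the singular locus. After
finitely many flips, every flipping locus is therefore disjoint from the
singular locus. By Proposition \ref{p_leaf}(1), the corresponding rays satisfy
$M\cdot R=0$, that is, $K_X\cdot R=K_\F\cdot R<0$. So the remaining flips are
$K_X$-flips of klt threefolds, and they terminate by Theorem \ref{t_classical}.
\end{proof}

\subsection{Existence of minimal models}

\begin{theorem}\label{t_mmp}
Let $(\F,\Delta)$ be a log canonical foliated pair of rank one on a projective
$\Q$-factorial klt threefold $X$, with $K_\F+\Delta$ pseudo-effective.

Then the $(K_\F+\Delta)$-MMP can be run, and it ends with a minimal model of
$(\F,\Delta)$.
\end{theorem}

\begin{proof}
If $K_\F+\Delta$ is not nef, choose a negative extremal ray $R$. By Proposition
\ref{p_locus}, its locus has dimension one or two. Theorem \ref{t_step} gives a
flip or a divisorial contraction, after which all our hypotheses still hold. We
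repeat this step. Divisorial contractions lower the Picard number and flips
preserve it, so by Proposition \ref{p_term} the process stops. Its output is a
log canonical pair $(\F',\Delta')$ on a projective $\Q$-factorial klt threefold,
with $K_{\F'}+\Delta'$ nef. By Theorem \ref{t_step}(2), it is a minimal model of
$(\F,\Delta)$.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon and J.~M\textsuperscript{c}Kernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bir17]{Bir17}
C.~Birkar,
\emph{The augmented base locus of real divisors over arbitrary fields},
Math. Ann. \textbf{368} (2017), 905--921.

\bibitem[BM16]{BM16}
F.~Bogomolov and M.~McQuillan,
\emph{Rational curves on foliated varieties},
in: Foliation theory in algebraic geometry, Simons Symp., Springer, 2016,
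21--51.

\bibitem[Bru00]{Bru00}
M.~Brunella,
\emph{Birational geometry of foliations},
Monograf\'{\i}as de Matem\'atica, IMPA, Rio de Janeiro, 2000.

\bibitem[CS25a]{CS25a}
P.~Cascini and C.~Spicer,
\emph{Foliation adjunction},
Math. Ann. \textbf{391} (2025); arXiv:2309.10697.

\bibitem[CS25b]{CS25b}
P.~Cascini and C.~Spicer,
\emph{On the MMP for rank one foliations on threefolds},
Forum Math. Pi \textbf{13} (2025), e20; arXiv:2012.11433.

\bibitem[CS26]{CS26}
P.~Cascini and C.~Spicer,
\emph{Recent progress on the Minimal Model Program for foliations},
arXiv:2604.09027.

\bibitem[Dru21]{Dru21}
S.~Druel,
\emph{Codimension 1 foliations with numerically trivial canonical class on
singular spaces},
Duke Math. J. \textbf{170} (2021), 95--203.

\bibitem[Kaw92]{Kaw92}
Y.~Kawamata,
\emph{Termination of log flips for algebraic 3-folds},
Internat. J. Math. \textbf{3} (1992), 653--659.

\bibitem[KM98]{KM98}
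J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem[Lan75]{Lan75}
S.~G. Langton,
\emph{Valuative criteria for families of vector bundles on algebraic varieties},
Ann. of Math. (2) \textbf{101} (1975), 88--110.

\bibitem[Li22]{Li22}
C.~Li,
\emph{$G$-uniform stability and K\"ahler--Einstein metrics on Fano varieties},
Invent. Math. \textbf{227} (2022), 661--744.

\bibitem[McQ05]{McQ05}
M.~McQuillan,
\emph{Semi-stable reduction of foliations},
IH\'ES preprint, 2005.

\bibitem[McQ08]{McQ08}
M.~McQuillan,
\emph{Canonical models of foliations},
Pure Appl. Math. Q. \textbf{4} (2008), 877--1012.

\bibitem[Men00]{Men00}
L.~G. Mendes,
\emph{Kodaira dimension of holomorphic singular foliations},
Bol. Soc. Brasil. Mat. \textbf{31} (2000), 127--143.

\bibitem[MP13]{MP13}
M.~McQuillan and D.~Panazzolo,
\emph{Almost \'etale resolution of foliations},
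J. Differential Geom. \textbf{95} (2013), 279--319.

\bibitem[MT16]{MT16}
J.~Martens and M.~Thaddeus,
\emph{Variations on a theme of Grothendieck},
Compos. Math. \textbf{152} (2016), 62--98; arXiv:1210.8161.

\bibitem[Sei66]{Sei66}
A.~Seidenberg,
\emph{Derivations and integral closure},
Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem[Sho92]{Sho92}
V.~V. Shokurov,
\emph{Three-dimensional log perestroikas},
Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 105--203.

\bibitem[Spi20]{Spi20}
C.~Spicer,
\emph{Higher-dimensional foliated Mori theory},
Compos. Math. \textbf{156} (2020), 1--38; arXiv:1709.06850.

\bibitem[ZS60]{ZS60}
O.~Zariski and P.~Samuel,
\emph{Commutative algebra, Vol. II},
Van Nostrand, 1960.

\end{thebibliography}

\end{document}
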